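\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cov{\mathop{\rm Cov}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[Optimal strong approximation of chains with infinite memory]
{Optimal rates in the strong invariance principle for chains with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomial rates in the strong invariance principle for the chains $X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t)$ of Doukhan and Wintenberger. Suppose that $F$ is a contraction in $\L^p$, $p>2$, and that its Lipschitz coefficients have tails $O(k^{-\chi})$. The almost sure rate $o(n^\gamma)$ holds for all such chains with positive asymptotic variance if and only if $\gamma\ge1/p$ and $\gamma>(1-2\chi)/(2+4\chi)$. For approximation in $\L^p$ the second condition becomes $\gamma>1/2-\chi$. The main step is a Koml\'os--Major--Tusn\'ady theorem for general Bernoulli shifts under the optimal dependence exponent $1/2-1/p$. The exponent of Berkes, Liu and Wu grows like $p/4$.
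\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\xi_t)_{t\in\Z}$ be independent and identically distributed (iid). Doukhan and Wintenberger \cite{DW} called {\em chain with infinite memory} the stationary solution of
\begin{equation}\label{chain}
X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t),\qquad t\in\Z,
\end{equation}
where $F$ is a contraction with Lipschitz coefficients $a_j$. They proved a Strong Invariance Principle (SIP) with error $o(\sqrt{n\ln\ln n})$, under a condition that balances the moments against the decay of the $a_j$. With moments of order $p>2$ and $a_j=O(j^{-1-\chi})$, it requires $\chi>(p-1)/(p-2)$. The decay condition is now known to be unnecessary for this error term, see \cite{Wu11,Cu}. We ask how small the error can be made for given $p$ and $\chi$.\\

\noindent For iid summands the answer is the rate $o(n^{1/p})$ of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT}. Results for chains come from the theory of Bernoulli shifts, through the dependence coefficients $\delta_u$ of Wu \cite{Wu05}. Wu \cite{Wu07} reached $n^{1/p}$ up to logarithms for $p\le4$, and Liu and Lin \cite{LL} removed the logarithms for $p<4$. The closest earlier work is that of Berkes, Liu and Wu \cite{BLW}. They obtain $o(n^{1/p})$ for every $p>2$ when $\sum_{|u|\ge k}\delta_u=O(k^{-\tau_p}(\ln k)^{-A})$ with $A$ large enough, where
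$$
\tau_p=1\quad(p\le4),\qquad \tau_p=\frac{p^2-4+(p-2)\sqrt{p^2+20p+4}}{8p}\quad(p>4).
$$
Their method was adapted to random iterates in \cite{CDM} and to nonstationary vector series in \cite{KW}. Jirak \cite{J2} has recently obtained sharp dependence conditions for coupling a single partial sum with a Gaussian variable.\\

\noindent We show that $\tau_p$ can be replaced by $1/2-1/p$, and by nothing smaller, for general Bernoulli shifts. Chains do better: for them the KMT rate holds exactly when $\chi>(p-2)/(2p+4)$. We also find the best exponent for all smaller $\chi$.\\

\noindent The coupling is built from small scales to large ones. At each step the errors of $K-1$ neighbouring blocks are added to the Gaussian increment of a further block, and a transport inequality restores the Gaussian law at small cost. For chains, the error left at the largest scales is then hidden in a Cameron--Martin shift. No earlier strong approximation theorem is used. The results are stated in section \ref{results}, illustrated in section \ref{examples} and proved in section \ref{proofs} and the appendix.

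\section{Preliminaries}

\subsection{Notation}
Intervals are intervals of integers, and $\xi_I=(\xi_t)_{t\in I}$. We write $\|\cdot\|_q$ for the $\L^q$-norm, $|\cdot|_q$ for the $\ell^q$-norm and $|\cdot|$ for the Euclidean norm. Constants $C,c>0$ may change from line to line and never depend on running indices.

A {\em Bernoulli shift} is a sequence $V_t=g((\xi_{t+u})_{u\in\Z})$. We always take it real, centered and in $\L^p$, with $p>2$. It is {\em causal} if $V_t$ depends only on $(\xi_s)_{s\le t}$. Put $S_I=\sum_{t\in I}V_t$, $S_n=S_{(0,n]}$ and $\sigma=\lim n^{-1/2}\|S_n\|_2$ when the limit exists. A {\em coupling} is an iid $\mathcal N(0,1)$ sequence $(Z_t)_{t\ge1}$ defined on an extension of the probability space. We define $W_I$ and $W_n$ from $Z$ in the same way, and set
$$
D_n=\max_{k\le n}|S_k-\sigma W_k| .
$$

\subsection{Weak dependence}
Let $V_t^{(i)}$ be obtained from $V_t$ by replacing $\xi_i$ with an independent copy. We measure dependence by
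$$
\delta_u=\|V_u-V_u^{(0)}\|_p,\qquad R_I=S_I-\E(S_I\mid\xi_I),\qquad R_m=R_{(0,m]}.
$$
Revealing the $\xi_i$, $i\notin I$, one at a time writes $R_I$ as a sum of martingale differences with $\L^p$-norms at most $\sum_{t\in I}\delta_{t-i}$. The inequalities of Burkholder and Minkowski give
\begin{equation}\label{Rdelta}
\|R_m\|_p\le C\Big(\sum_{i\notin(0,m]}\Big(\sum_{t=1}^m\delta_{t-i}\Big)^2\Big)^{1/2}\le C\sum_{u\in\Z}\delta_u\,(|u|\wedge m)^{1/2}.
\end{equation}

\subsection{Sums of Lebesgue spaces}\label{mixed}
For $r>p$ and $\theta>0$ consider the norms
$$
N_\theta(Y)=\inf\big\{\theta\|Y'\|_p+\|Y''\|_r\big\},\qquad
N'_\theta(Y)=\inf\big\{\theta^2\|Y'\|_{p/2}+\|Y''\|_{r/2}\big\},
$$
where the infima run over the decompositions $Y=Y'+Y''$. Both increase with $|Y|$, and $N'_\theta(Y^2)$ is within a factor $2$ of $N_\theta(Y)^2$. Given a filtration, let $P_t=\E(\cdot\mid\cG_t)-\E(\cdot\mid\cG_{t-1})$. Burkholder's inequality and duality give $\|\sum P_tY_t\|_q\le C_q\|(\sum Y_t^2)^{1/2}\|_q$ for $1<q<\infty$. Splitting every $Y_t$ in the same proportions as $(\sum Y_t^2)^{1/2}$, we get
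\begin{equation}\label{burk}
N\Big(\sum_t P_tY_t\Big)\le C\,N\Big(\big(\sum_t Y_t^2\big)^{1/2}\Big),\qquad N\in\{N_\theta,N'_\theta\},
\end{equation}
with $C$ depending only on $p$ and $r$.

\section{The results}\label{results}

\subsection{Assumptions}
Let $F$ take values in a separable Banach space $(E,\|\cdot\|)$. We use the assumptions of \cite{DW} with the Orlicz function $x^p$, $p>2$: for finitely supported sequences $x,y$,
\begin{gather}
\|F(x;\xi_0)-F(y;\xi_0)\|_p\le\sum_{j\ge1}a_j\|x_j-y_j\|,\label{lip}\\
a=\sum_{j\ge1}a_j<1,\qquad \mu=\|F(0,0,\ldots;\xi_0)\|_p<\infty.\label{contr}
\end{gather}
The right side of \eqref{chain} is the $\L^p$-limit of its values at the truncated sequences. By \cite[Theorem 3.1 and Remark 3.1]{DW}, \eqref{chain} has a stationary solution in $\L^p$ of the form $X_t=H(\xi_t,\xi_{t-1},\ldots)$. We fix a $1$-Lipschitz function $h:E\to\R$ and put $V_t=h(X_t)-\E h(X_0)$. The memory is measured by an exponent $\chi>0$ such that
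\begin{equation}\label{tail}
\sum_{j>k}a_j=O(k^{-\chi}).
\end{equation}

\subsection{Asymptotic results for chains}

\begin{theo}\label{main}
Let $p>2$, $\chi>0$ and $0<\gamma<1/2$. Assume \eqref{lip}, \eqref{contr} and \eqref{tail}.
\begin{enumerate}
\item[(i)] There is a coupling with $D_n=o(n^\gamma)$ a.s.\ and in $\L^p$ if
\begin{equation}\label{rangeLp}
\gamma\ge\frac1p\qquad\text{and}\qquad\gamma>\frac12-\chi .
\end{equation}
\item[(ii)] When $\sigma>0$, there is a coupling with $D_n=o(n^\gamma)$ a.s.\ if
\begin{equation}\label{rangeas}
\gamma\ge\frac1p\qquad\text{and}\qquad\gamma>\frac{1-2\chi}{2+4\chi}.
\end{equation}
\item[(iii)] Both ranges are exact. If \eqref{rangeLp} fails, there is a real chain satisfying the assumptions, with $h(x)=x$ and $\sigma>0$, for which no coupling has $D_n=o(n^\gamma)$ in $\L^2$. If \eqref{rangeas} fails, there is such a chain for which no coupling has $D_n=o(n^\gamma)$ in probability.
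\end{enumerate}
\end{theo}

\noindent Thus the KMT rate holds almost surely for $\chi>(p-2)/(2p+4)$, and in $\L^p$ for $\chi>(p-2)/(2p)$. The condition $\sigma>0$ cannot be dropped from (ii), see section \ref{examples}.

\subsection{Bernoulli shifts}
Part (i) is a special case of the next theorem, which does not require causality.

\begin{theo}\label{shift}
Let $p>2$ and $1/p\le\gamma<1/2$. If a Bernoulli shift satisfies
\begin{equation}\label{MW}
\sum_{j\ge0}2^{-j\gamma}\|R_{2^j}\|_p<\infty,
\end{equation}
then $\sigma$ exists and there is a coupling with $D_n=o(n^\gamma)$ a.s.\ and in $\L^p$. Condition \eqref{MW} holds if $\sum_u|u|^{1/2-\gamma}\delta_u<\infty$. For a chain satisfying \eqref{lip} and \eqref{contr}, it holds if $\sum_jj^{1/2-\gamma}a_j<\infty$.
\end{theo}

\noindent The hypotheses of the general result \cite[Theorem 2.1]{BLW} force $\sum_{|u|\ge k}\delta_u=O(k^{-(p-2)/4})$. Since $(p-2)/4>1/2-1/p$, theorem \ref{shift} contains that result. Its exponent is optimal even for the almost sure statement, so theorem \ref{main}(ii) does not extend to general shifts.

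\begin{Prop}\label{sharp}
Let $0<\chi<1/2-1/p$. There is a causal Bernoulli shift with $\sum_uu^\chi\delta_u<\infty$ and $\sigma>0$ such that, for every coupling, $n^{-1/p}D_n\to\infty$ in probability along a subsequence.
\end{Prop}

\section{Examples}\label{examples}

\begin{itemize}
\item[] \textbf{Affine models.} Let $X_t=M(X_{t-1},\ldots)\xi_t+f(X_{t-1},\ldots)$, where $M$ and $f$ have Lipschitz constants $M_j$ and $f_j$ in the $j$th variable. This covers the nonlinear ARCH$(\infty)$ models of \cite{DW}. Here $a_j=\|\xi_0\|_pM_j+f_j$. If $a<1$, the rate $o(n^{1/p})$ holds when $\chi$ exceeds the following values.
$$
\begin{array}{l|cccc}
 & p=3&p=4&p=8&p\to\infty\\ \hline
\text{exponent $\tau_p$ of Berkes, Liu and Wu}&1&1&2.35\ldots&\sim p/4\\
\text{theorem \ref{main}, a.s.\ and in }\L^p&1/6&1/4&3/8&\to1/2\\
\text{theorem \ref{main}, a.s., }\sigma>0&1/10&1/6&3/10&\to1/2
\end{array}
$$

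\item[] \textbf{Gaussian autoregression.} Let $X_t=\sum_ja_jX_{t-j}+\xi_t$ with $\xi_t\sim\mathcal N(0,1)$, $a_j=c_0j^{-1-\chi}$, $a<1$ and $\chi<1/2$. Every $p$ is allowed. The lower bounds of section \ref{lower} are proved for this chain. Hence its critical exponent is $(1-2\chi)/(2+4\chi)$ almost surely and $1/2-\chi$ in $\L^2$. For $\chi=1/4$ these are $1/6$ and $1/4$.

\item[] \textbf{A degenerate chain.} With the same $\xi_t$ and $a_j$, take $E=\R^2$ with the $\ell^1$-norm, $X_t=(\xi_t,\sum_ja_j\xi_{t-j})$ and $h(x,y)=ax-y$. Then $\sigma=0$. The sum $S_n$ is Gaussian, and $\xi_i$ enters it with coefficient $\sum_{j>n-i}a_j\ge cn^{-\chi}$ for $1\le i\le n$. So $S_n$ is not $o(n^{1/2-\chi})$ in probability.
\end{itemize}

\section{Proofs of the main results}\label{proofs}

\noindent Section \ref{preli} contains one step of the coupling, and section \ref{arrays} iterates it. Theorem \ref{shift} and theorem \ref{main}(i) are proved in section \ref{pfshift}. Sections \ref{tails} and \ref{hide} prove theorem \ref{main}(ii), and section \ref{lower} proves (iii).

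\subsection{Preliminaries}\label{preli}
Here $r>2$. Constants $C_r$ depend only on $r$, and constants $C_K$ only on $r$ and $K$. We use the Gaussian Poincar\'e inequality $\|\varphi-\E\varphi\|_q\le C_q\|\nabla\varphi\|_q$, which holds for $q\ge1$ with a constant free of the dimension \cite{Pi}. The first lemma is an anisotropic form of an inequality of Peyre \cite{Pe} and Ledoux \cite{Le}, and we follow Ledoux's argument.

\begin{Lem}\label{transport}
Let $\nu$ be the standard Gaussian measure on $\R\times\R^d$ and $f\in\L^r(\nu)$ a probability density. Let $\bar f$ be the $\nu$-conditional expectation of $f$ given the first coordinate, and let $\Lambda\ge1$. Then $(U,V)\sim f\nu$ can be coupled with $(\tilde U,\tilde V)\sim\nu$ so that
$$
\Lambda\|U-\tilde U\|_r+\|V-\tilde V\|_r\le C_r\big(\Lambda\|\bar f-1\|_{\L^r(\nu)}+\|f-1\|_{\L^r(\nu)}\big).
$$
\end{Lem}

\begin{proof}
Let $|(u,v)|_\Lambda^2=\Lambda^2u^2+|v|^2$, with dual norm $|\cdot|_*$, and let $q=r/(r-1)$. Norms below are taken in $\nu$. For Lipschitz $\varphi$, we apply H\"older's inequality and then Poincar\'e's inequality in $u$ and in $v$:
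$$
\int\varphi(f-1)\,d\nu=\int\bar\varphi(\bar f-1)\,d\nu+\int(\varphi-\bar\varphi)(f-1)\,d\nu\le A\,\big\||\nabla\varphi|_*\big\|_q,
$$
where $A=C_r(\Lambda\|\bar f-1\|_r+\|f-1\|_r)$. For bounded Lipschitz $\varphi$, the Hopf--Lax function $Q_s\varphi(x)=\inf_y\{\varphi(y)+|x-y|_\Lambda^r/(rs^{r-1})\}$ is Lipschitz in $(s,x)$ and satisfies $\partial_sQ_s\varphi=-|\nabla Q_s\varphi|_*^q/q$ a.e. Put $\nu_s=(f-(1-s)^r(f-1))\nu$, so that $\nu_s\ge(1-s)^r\nu$, and $y_s=\||\nabla Q_s\varphi|_*\|_q$. By Young's inequality,
$$
\frac{d}{ds}\int Q_s\varphi\,d\nu_s\le-\frac{(1-s)^ry_s^q}{q}+r(1-s)^{r-1}Ay_s\le\frac{(rA)^r}{r}.
$$
Hence $\int Q_1\varphi\,f\,d\nu-\int\varphi\,d\nu\le(rA)^r/r$. By Kantorovich duality \cite{Vi}, the optimal transport cost for $|x-y|_\Lambda^r$ is at most $(rA)^r$.
\end{proof}

\noindent A sum of $K$ independent errors is typically $K^{1/2}$ times larger than one of them. The next lemma reduces this factor to $K^{1/r}$ by moving the Gaussian variables slightly.

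\begin{Lem}\label{absorb}
For every integer $K\ge4r$ there is $\epsilon_K\in(0,1]$ with the following property. Let $(\mathbf Z_i,\cE_i)$, $1\le i\le K$, be iid, with $\mathbf Z_i$ standard Gaussian in $\R^m$, $\cE_i$ real and centered, and $\epsilon=\|\cE_i\|_r\le\epsilon_K$. Put $e=m^{-1/2}(1,\ldots,1)$, $G_i=\langle\mathbf Z_i,e\rangle$ and $\kappa=\E\,\cE_iG_i$. Then on an extension of the probability space there is a standard Gaussian vector $\tilde{\mathbf Z}=(\tilde{\mathbf Z}_i)_{i\le K}$ in $\R^{Km}$ such that
$$
\|\tilde{\mathbf Z}-\mathbf Z\|_r\le C_K\epsilon,\qquad
\Big\|\sum_{i\le K}\big(G_i+\cE_i-\langle\tilde{\mathbf Z}_i,e\rangle\big)\Big\|_r\le C_rK^{1/r}\epsilon+C_K|\kappa| .
$$
\end{Lem}

\begin{proof}
Let $\cE_i'$ be $\cE_i\1_{\{|\cE_i|\le K^{-3}\}}$ minus its mean, and $\cE_i''=\cE_i-\cE_i'$. Both have $\L^r$-norm at most $2\epsilon$. For $\epsilon_K$ small enough,
\begin{equation}\label{large}
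\|\cE_i''\|_2\le\epsilon\,(K^3\epsilon)^{(r-2)/2}\le K^{-3/2}\epsilon .
\end{equation}
The sum $M=\sum_{i<K}\cE_i'$ is independent of $\mathbf Z_K$ and satisfies $|M|\le2K^{-2}$ and $\|M^2\|_r\le4\epsilon/K$. By the Gaussian shift formula, the vector $\mathbf Z'=(\mathbf Z_1,\ldots,\mathbf Z_{K-1},\mathbf Z_K+Me)$ has a density $f$ with respect to the law of $\mathbf Z$, given by
$$
f(\mathbf Z)=\E\big(\exp(MG_K-M^2/2)\mid\mathbf Z\big).
$$
Since $|\exp(xg-x^2/2)-1-xg|\le Cx^2\exp(2|g|)$ for $|x|\le1$, we have
\begin{equation}\label{expand}
f(\mathbf Z)-1=G_K\sum_{i<K}\E(\cE_i'\mid\mathbf Z_i)+\varrho,\qquad\|\varrho\|_r\le C_r\epsilon/K .
\end{equation}
In particular $\|f(\mathbf Z)-1\|_r\le C_rK\epsilon$.

We now condition on $U=K^{-1/2}\sum_{i\le K}G_i$. Expand $\E(\cE_i'\mid G_i)=\sum_{n\ge1}c_nH_n(G_i)$ in orthonormal Hermite polynomials. Then $|c_n|\le2\epsilon$, and $|c_1|\le|\kappa|+K^{-3/2}\epsilon$ by \eqref{large}. For $i<K$, compare coefficients in
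$$
\E\Big(\exp\big(sG_K+tG_i-\tfrac{s^2+t^2}2\big)\Bigm|U\Big)=\exp\Big(\frac{(s+t)U}{\sqrt K}-\frac{(s+t)^2}{2K}\Big).
$$
This gives $\E(G_KH_n(G_i)\mid U)=\sqrt{n+1}\,K^{-(n+1)/2}H_{n+1}(U)$. By hypercontractivity, $\|H_n(U)\|_r\le(r-1)^{n/2}$. As $K\ge4r$, the terms $n\ge2$ contribute at most $C_rK^{-3/2}\epsilon$ for each $i$. Summing over $i$ in \eqref{expand},
$$
\|\E(f(\mathbf Z)-1\mid U)\|_r\le C_r\big(K^{-1/2}\epsilon+K|\kappa|\big).
$$
Apply lemma \ref{transport} with $\Lambda=K^{3/2}$, in orthonormal coordinates of which $U$ is the first. We obtain a standard Gaussian vector $\tilde{\mathbf Z}$ with $\|\tilde{\mathbf Z}-\mathbf Z'\|_r\le C_K\epsilon$ and
$$
\Big\|\sum_{i\le K}\langle\mathbf Z'_i-\tilde{\mathbf Z}_i,e\rangle\Big\|_r\le C_r\big(\epsilon+K^{3/2}|\kappa|\big).
$$
Finally $|\mathbf Z'-\mathbf Z|=|M|$, and $\sum_i(G_i+\cE_i-\langle\mathbf Z_i',e\rangle)=\cE_K'+\sum_{i\le K}\cE_i''$. By Rosenthal's inequality and \eqref{large}, the last variable has $\L^r$-norm at most $C_rK^{1/r}\epsilon$.
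\end{proof}

\subsection{Gaussian approximation of arrays}\label{arrays}
Let $K$ be a power of $2$ and $m_l=K^l$. A {\em cell} of level $l\ge0$ is an interval $(im_l,(i+1)m_l]$ with $i\ge0$. Let $\cI_L$ be the set of cells contained in $(0,m_L]$, and $\cI_{L,j}$ the set of those of level $j$. For a cell $I$ and $k\in I$, put $I^k=I\cap(0,k]$.

An {\em array} is a family of centered variables $Y_I$ indexed by the cells, where $Y_I$ is a function of $\xi_I$ and this function depends only on the level of $I$. We write $Y_l$ for any one variable of level $l$. For an interval $A$, let $Y(A)$ be the sum of the $Y_I$ over all cells $I\subset A$.

A sequence $x_l\ge0$ is {\em $(\gamma,r)$-small} if $(m_l^{-\gamma}x_l)_l\in\ell^r$. For $\beta<\gamma<1/2$, Young's convolution inequality shows that the sequences
\begin{equation}\label{conv}
m_l^\beta,\qquad\sum_{j\le l}K^{\beta(l-j)}x_j,\qquad\sum_{j>l}K^{(l-j)/2}x_j
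\end{equation}
are then $(\gamma,r)$-small too. If random variables $\Delta_l$ have $(\gamma,r)$-small $\L^r$-norms, then $\Delta_l=o(m_l^\gamma)$ a.s.\ and in $\L^r$.

\begin{Prop}\label{tree}
Let $1/r<\gamma<1/2$. One can choose $K=K(r,\gamma)$ so that the following holds. Let $J$ be an array with $(\|J_l\|_r)_l$ $(\gamma,r)$-small, and put $T_l=J((0,m_l])$. Then $\sigma_J=\lim m_l^{-1/2}\|T_l\|_2$ exists. Moreover, for each $l$ one can couple $\xi_{(0,m_l]}$ with iid standard Gaussian variables $Z_1,\ldots,Z_{m_l}$ so that the errors
$$
\Delta_l=\max_{k\le m_l}|J((0,k])-\sigma_JW_k|
$$
have $(\gamma,r)$-small $\L^r$-norms.
\end{Prop}

\begin{proof}
Fix $\beta\in(1/r,\gamma)$. Choose $K\ge4r$ with $C_rK^{1/r}+1\le K^\beta$, where $C_r$ dominates the constants of lemma \ref{absorb} and of Rosenthal's inequality. Decrease $\epsilon_K$ so that $C_K\epsilon_K\le1$. In this proof, small means $(\gamma,r)$-small.

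The variable $T_{l+1}$ is $J_{l+1}$ plus $K$ independent copies of $T_l$. Hence $|\|T_{l+1}\|_2-\sqrt K\|T_l\|_2|\le\|J_{l+1}\|_2$, and $\sigma_J$ exists. Put $s_l=\sigma_J\sqrt{m_l}$. By \eqref{conv}, the sequence $d_l=|\|T_l\|_2-s_l|$ is small.

For a coupling of level $l$, let $\cE=T_l-\sigma_JW_{m_l}$ and $e_l=\|\cE\|_r$. We construct the couplings inductively from some level $l_0$ on, so that
\begin{equation}\label{rec}
e_{l+1}\le K^\beta e_l+g_l,\qquad g_l=C_K'd_l+\|J_{l+1}\|_r,
\end{equation}
with $C_K'=2C_K+C_r\sqrt K$. Below level $l_0$ they are arbitrary.

If $\sigma_J=0$, any coupling will do. Indeed $\cE=T_l$ and $\|T_l\|_2=d_l$, so \eqref{rec} is Rosenthal's inequality.

Let $\sigma_J>0$. For fixed $j<l$, the variable $T_l$ is a sum of $m_l/m_j$ independent copies of $T_j$ and of a remainder. By the Marcinkiewicz--Zygmund inequality, the remainder has $\L^r$-norm at most $C\sqrt{m_l}\sum_{i>j}m_i^{-1/2}\|J_i\|_r$. Apply the central limit theorem with convergence of $r$th moments, and then let $j\to\infty$. We find that $T_l/s_l$ tends to $\mathcal N(0,1)$ in the Wasserstein distance of order $r$. So there are a level $l_0$ and a coupling of that level such that
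$$
e_{l_0}\le\epsilon_Ks_{l_0},\qquad g_l\le(1-K^{\beta-1/2})\,\epsilon_Ks_{l+1}\quad\text{for all }l\ge l_0 .
$$
Here the Gaussian variable coupled with $T_{l_0}$ is split into iid increments by an independent Gaussian bridge.

Suppose that $e_l\le\epsilon_Ks_l$. Use independent copies of the coupling on the $K$ subcells of $(0,m_{l+1}]$, with errors $\cE_1,\ldots,\cE_K$. Apply lemma \ref{absorb} to the variables $\cE_i/s_l$, and take $\tilde{\mathbf Z}$ as the coupling of level $l+1$. Since $T_l=s_lG+\cE$, we have $\|T_l\|_2^2=s_l^2(1+2\kappa)+\|\cE\|_2^2$ and $\|T_l\|_2\le2s_l$. Therefore $s_l|\kappa|\le2d_l+\epsilon_Ke_l$, and
$$
e_{l+1}\le C_rK^{1/r}e_l+C_K(2d_l+\epsilon_Ke_l)+\|J_{l+1}\|_r .
$$
This proves \eqref{rec}. By the choice of $l_0$ it also gives $e_{l+1}\le\epsilon_Ks_{l+1}$, so the induction continues.

In both cases $(e_l)$ is small, by \eqref{rec} and \eqref{conv}. Let $\Delta_{l,i}$ be the maximal error on the $i$th subcell. Then
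$$
\Delta_{l+1}\le\max_{i\le K}\Delta_{l,i}+\sum_{i\le K}|\cE_i|+|J_{l+1}|+\sigma_J\sqrt{m_{l+1}}\,|\tilde{\mathbf Z}-\mathbf Z|,
$$
where the last term is absent if $\sigma_J=0$. Hence $\|\Delta_{l+1}\|_r\le K^{1/r}\|\Delta_l\|_r+Ce_l+\|J_{l+1}\|_r$, and \eqref{conv} concludes the proof.
\end{proof}

\noindent Two truncation lemmas allow us to reach the endpoint $\gamma=1/p$.

\begin{Lem}\label{maxima}
Let $\gamma\ge1/p$. Let $(A_I)$ be variables indexed by the cells, whose law depends only on the level, with $\sum_jm_j^{-\gamma}\|A_j\|_p<\infty$. Then $\sum_{j\le L}\max_{I\in\cI_{L,j}}|A_I|=o(m_L^\gamma)$ a.s.\ and in $\L^p$.
\end{Lem}

\begin{proof}
Multiplying the variables of level $j$ by $m_j^{1/p-\gamma}$, we may assume $\gamma=1/p$. Put $y_j=m_j^{-1/p}\|A_j\|_p$, and ignore the levels where $y_j=0$. For $\eta>0$ let
$$
\Lambda_{j,L}=\sum_{I\in\cI_{L,j}}|A_I|\,\1_{\{|A_I|>\eta y_jm_L^{1/p}\}} .
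$$
Summing a geometric series in $L$ under the expectation gives
\begin{equation}\label{Lambda}
\sum_{L\ge j}m_L^{-1/p}\,\E\Lambda_{j,L}\le Cm_j^{-1}(\eta y_j)^{1-p}\,\E|A_j|^p=C\eta^{1-p}y_j .
\end{equation}
Thus $\sum_j\Lambda_{j,L}=o(m_L^{1/p})$ a.s. The maximum over $\cI_{L,j}$ is at most $\eta y_jm_L^{1/p}+\Lambda_{j,L}$, and $\eta$ is arbitrary, so the almost sure claim follows. The $\L^p$-norm of this maximum is at most $y_jm_L^{1/p}$. For fixed $j$ it is $o(m_L^{1/p})$, as for any identically distributed variables in $\L^p$. Dominated convergence in $j$ gives the claim in $\L^p$.
\end{proof}

\begin{Lem}\label{regroup}
Let $r>p$ and let $Y$ be an array with $\sum_jm_j^{-1/p}\|Y_j\|_p<\infty$. There is an array $J$ with $(\|J_l\|_r)_l$ $(1/p,r)$-small such that
$$
\max_{I\in\cI_L}\max_{k\in I}|Y(I^k)-J(I^k)|=o(m_L^{1/p})\qquad\text{a.s.\ and in }\L^p .
$$
\end{Lem}

\begin{proof}
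We postpone the large values of $Y$ to higher levels. Put $y_j=m_j^{-1/p}\|Y_j\|_p$. For $I$ of level $j$ and $l\ge j$, let $Y_I^l$ be the centered version of
$$
Y_I\,\1_{\{y_jm_{l-1}^{1/p}<|Y_I|\le y_jm_l^{1/p}\}},
$$
with the lower constraint omitted when $l=j$. Then $Y_I=\sum_{l\ge j}Y_I^l$. For a cell $I'$ of level $l$, set $J_{I'}=\sum_{I\subset I'}Y_I^l$. For each $j\le l$ take the largest modulus of the partial sums, from left to right, of the terms of level $j$ in $J_{I'}$. Let $\hat J_{I'}$ be the sum of these maxima, so that $|J_{I'}|\le\hat J_{I'}$.

Put $q_{j,j}=1$ and $q_{j,l}=(m_l/m_j)\,\P(|Y_j|>y_jm_{l-1}^{1/p})$ for $l>j$. Then $\sum_lq_{j,l}\le C$ uniformly in $j$. The inequalities of Doob and Rosenthal give
$$
m_l^{-1/p}\|\hat J_l\|_r\le C\sum_{j\le l}y_j\big(q_{j,l}^{1/r}+q_{j,l}^{1/2}\big)\le C\sum_{j\le l}y_jq_{j,l}^{1/r}.
$$
By Minkowski's inequality the right side has $\ell^r$-norm at most $C\sum_jy_j$. So $(\|\hat J_l\|_r)_l$ is $(1/p,r)$-small.

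Let $I\in\cI_L$ and $k\in I$. The difference $Y(I^k)-J(I^k)$ is the sum of the $Y^l_{I'}$ for which $I'\subset I^k$ but the cell of level $l$ containing $I'$ is not included in $I^k$. That cell must then contain $k$. Hence the terms with $l\le L$ contribute at most $2\sum_{l\le L}\max_{I'\in\cI_{L,l}}\hat J_{I'}$. The $\L^r$-norm of this bound is at most $2\sum_{l\le L}K^{(L-l)/r}\|\hat J_l\|_r$, which is $(1/p,r)$-small by \eqref{conv}.

The terms with $l>L$ contribute at most $\sum_{j\le L}(\Lambda_{j,L}+\E\Lambda_{j,L})$, where $\Lambda_{j,L}$ is as in the previous proof with $A=Y$ and $\eta=1$. By \eqref{Lambda} this is $o(m_L^{1/p})$ a.s.\ and in $\L^1$. Rosenthal's inequality for nonnegative summands gives
$$
\|\Lambda_{j,L}\|_p\le C\,\E\Lambda_{j,L}+C(m_L/m_j)^{1/p}\big\|Y_j\1_{\{|Y_j|>y_jm_L^{1/p}\}}\big\|_p .
$$
The last term is at most $Cy_jm_L^{1/p}$, and it is $o(m_L^{1/p})$ for fixed $j$. The convergence in $\L^p$ follows by dominated convergence.
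\end{proof}

\subsection{Proof of theorem \ref{shift} and of theorem \ref{main}(i)}\label{pfshift}
Assume \eqref{MW}. Take $r=p$ if $\gamma>1/p$, and $r=p+1$ if $\gamma=1/p$. Let $K=K(r,\gamma)$. Define an array by
\begin{equation}\label{defY}
Y_{\{t\}}=\E(V_t\mid\xi_t),\qquad Y_I=\sum_{I'}\E(R_{I'}\mid\xi_I),
\end{equation}
where $I$ has level $l\ge1$ and $I'$ runs over its $K$ subcells of level $l-1$. By induction, $Y(I)=\E(S_I\mid\xi_I)$ for every cell $I$. Hence $S_{I^k}-Y(I^k)$ is the sum of the $R_{I'}$ over the maximal cells $I'\subset I^k$. There are at most $K$ of these at each level, so for $I$ of level $l$,
\begin{equation}\label{SY}
|S_{I^k}-Y(I^k)|\le K\sum_{j\le l}\ \max_{I'\subset I\text{ of level }j}|R_{I'}| .
\end{equation}

Since $\|Y_l\|_p\le K\|R_{m_{l-1}}\|_p$, we have $\sum_lm_l^{-\gamma}\|Y_l\|_p<\infty$. Put $J=Y$ if $\gamma>1/p$, and take $J$ from lemma \ref{regroup} if $\gamma=1/p$. In both cases proposition \ref{tree} applies to $J$. By \eqref{SY} and lemma \ref{maxima},
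$$
\max_{I\in\cI_L}\max_{k\in I}|S_{I^k}-J(I^k)|=o(m_L^\gamma)\qquad\text{a.s.\ and in }\L^p .
$$

Partition the positive integers into $\{1\}$ and, for each $L\ge0$, the $K-1$ cells of level $L$ in $(m_L,m_{L+1}]$. On each of these cells $I$, draw $Z_I$ from its conditional law given $\xi_I$ in the coupling of proposition \ref{tree}. Do so independently for different cells. Then $(Z_t)$ is iid standard Gaussian. On the cells of level $L$ we have $\max_{k\in I}|S_{I^k}-\sigma_JW_{I^k}|=o(m_L^\gamma)$ a.s.\ and in $\L^p$. Summing over the cells gives $\max_{k\le n}|S_k-\sigma_JW_k|=o(n^\gamma)$ in both senses. In particular $\sigma$ exists and equals $\sigma_J$.

The criterion on $\delta_u$ follows from \eqref{Rdelta}, because $\sum_j2^{-j\gamma}(|u|\wedge2^j)^{1/2}\le C|u|^{1/2-\gamma}$.

For chains we use the renewal sequence $b_0=1$, $b_u=\sum_{j=1}^ua_jb_{u-j}$, as in \cite{Wu11}. It is the sum of the convolution powers of $(a_j)$. Thus $\sum_ub_u=(1-a)^{-1}$, and the subadditivity of $u\mapsto u^s$ gives
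\begin{equation}\label{bmom}
\sum_uu^sb_u\le(1-a)^{-2}\sum_jj^sa_j,\qquad0<s\le1 .
\end{equation}
Let $X^{(i)}$ be the chain in which $\xi_i$ is replaced with an independent copy. Let $\mathcal H_i$ be generated by this copy and by $(\xi_t)_{t\le i}$. Apply \eqref{lip} conditionally on the past, and then the conditional Minkowski inequality. By induction on $t\ge i$,
\begin{equation}\label{renew}
\E\big(\|X_t-X_t^{(i)}\|^p\mid\mathcal H_i\big)^{1/p}\le b_{t-i}\|X_i-X_i^{(i)}\| .
\end{equation}
So $\delta_u\le2\|X_0\|_pb_u$ for $u\ge0$, and $\delta_u=0$ for $u<0$. With \eqref{bmom} this proves the last assertion of theorem \ref{shift}. Under \eqref{tail} we have $\sum_jj^sa_j<\infty$ for all $s<\chi$, and theorem \ref{main}(i) follows.\qed

\subsection{The tails of $R_m$ for a chain}\label{tails}
When $\chi<1/2-1/p$, the variable $R_m$ can be much larger than $m^{1/p}$. We show that for a chain the excess has light tails.

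\begin{Prop}\label{split}
Assume \eqref{lip}, \eqref{contr} and \eqref{tail} with $\chi<1/2$. Let $1/2-\chi<\alpha<1/2$ and $r>\max(p,1/\alpha)$. There is $\omega'>0$ such that, for all powers $m$ of $2$, $R_m=R_m'+R_m''$ with centered functions $R_m',R_m''$ of $\xi$ satisfying
$$
\|R_m'\|_p\le Cm^{1/p-\omega'},\qquad\|R_m''\|_r\le Cm^\alpha .
$$
\end{Prop}

\noindent Let $\xi_t^*=\xi_t$ for $t\ge1$, and let $(\xi_t^*)_{t\le0}$ be an independent copy of $(\xi_t)_{t\le0}$. Let $X^*$ be the chain driven by $\xi^*$, and $\cG_t=\sigma(\xi_s,\xi_s^*;\,s\le t)$. By \eqref{lip} and convexity,
\begin{equation}\label{drift}
\E(\|X_t\|^2\mid\cG_{t-1})\le\Big(\mu+\sum_ja_j\|X_{t-j}\|\Big)^2\le\frac{\mu^2}{1-a}+\sum_ja_j\|X_{t-j}\|^2 .
\end{equation}
This inequality and the next lemma also hold for $X^*$.

\begin{Lem}\label{squares}
For every nonnegative $w\in\ell^2(\Z)$ and $\theta>0$,
$$
N_\theta\Big(\big(\sum_tw_t^2\|X_t\|^2\big)^{1/2}\Big)\le C(|w|_2+\theta|w|_p),
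$$
where $C$ depends neither on $w$ nor on $\theta$.
\end{Lem}

\begin{proof}
Let $A=|w|_2+\theta|w|_p$, and let $\mathcal V$ be the set of nonnegative sequences $v$ with $|v|_1+\theta^2|v|_{p/2}\le A^2$. It contains $(w_t^2)$. Put $Q(v)=\sum_tv_t\|X_t\|^2$ and $q=\sup_{v\in\mathcal V}N_\theta'(Q(v))$. This supremum is finite because $X_0\in\L^p$.

By \eqref{drift}, $\|X_t\|^2\le C+\sum_ja_j\|X_{t-j}\|^2+P_t\|X_t\|^2$. Iterating, we get $\|X_t\|^2\le C+\sum_ub_uP_{t-u}\|X_{t-u}\|^2$. Hence, for $v\in\mathcal V$,
$$
Q(v)\le CA^2+\frac1{1-a}\sum_tP_t\big(\tilde v_t\|X_t\|^2\big),\qquad\tilde v_t=(1-a)\sum_ub_uv_{t+u}.
$$
As an average of shifts of $v$, the sequence $\tilde v$ belongs to $\mathcal V$. Let $M=\sup_t\tilde v_t\|X_t\|^2$. Then $N_\theta'(M)\le\theta^2|\tilde v|_{p/2}\|X_0\|_p^2\le CA^2$. For every $\eta>0$,
$$
\Big(\sum_t\tilde v_t^2\|X_t\|^4\Big)^{1/2}\le(MQ(\tilde v))^{1/2}\le\eta Q(\tilde v)+M/\eta .
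$$
So \eqref{burk} gives $q\le CA^2+C\eta q+CA^2/\eta$. Taking $\eta$ small yields $q\le CA^2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{split}]
Let $\omega=\min(1/2-\alpha,1/(2p))$. By \eqref{bmom}, $\sum_uu^{1/2-\alpha}b_u<\infty$. Put $U_I=\sum_{t\in I}(h(X_t)-h(X_t^*))$ and $U_k=U_{(0,k]}$. Since $R_m=\E(U_m\mid\xi)$, it suffices to decompose $U_m$, and then to take conditional expectations and center.

\smallskip\noindent{\em Step 1: conditional means.} For $I=(k,k+n]$ with $k\ge0$, let $\Psi_I=\E(|U_I|\mid\cG_k)$. The variable $U_I$ is the difference of two copies of $R_I$. So $\E\Psi_I\le2\|R_n\|_p\le Cn^\alpha$, by \eqref{Rdelta}. Next, $\Psi_I-\E\Psi_I=\sum_{i\le k}P_i|U_I|$. We bound these differences in the manner of \cite{DF,DoF}. Replace the pair $(\xi_i,\xi_i^*)$ with an independent copy and apply \eqref{renew} to both chains. This gives
$$
\big|P_i|U_I|\big|\le w_i(\zeta_i+\zeta_i^*),\qquad w_i=\1_{\{i\le k\}}\sum_{t\in I}b_{t-i},
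$$
where $\zeta_i=\|X_i\|+\E(\|X_i\|\mid\cG_{i-1})$ and $\zeta_i^*$ is defined likewise from $X^*$. Minkowski's inequality gives $|w|_q\le\sum_ub_u(u\wedge n)^{1/q}$. Thus $|w|_2\le Cn^\alpha$ and $|w|_p\le Cn^{1/p-\omega}$. By \eqref{drift},
$$
\sum_iw_i^2\zeta_i^2\le C|w|_2^2+C\sum_i\tilde w_i^2\|X_i\|^2,\qquad\tilde w_i^2=w_i^2+\sum_ja_jw_{i+j}^2,
$$
and $|\tilde w|_q\le\sqrt2\,|w|_q$ for $q\ge2$. Now \eqref{burk} and lemma \ref{squares} give $N_\theta(\Psi_I)\le C(n^\alpha+\theta n^{1/p-\omega})$. Choosing $\theta=n^{\alpha-1/p+\omega}$, we obtain
\begin{equation}\label{Psi}
\Psi_I=\Psi_I'+\Psi_I'',\qquad\|\Psi_I'\|_p\le Cn^{1/p-\omega},\qquad\|\Psi_I''\|_r\le Cn^\alpha .
\end{equation}

\smallskip\noindent{\em Step 2: a dominating variable.} The sequence $B_t=\sum_{u\ge t}b_u$ satisfies $B_t=\sum_ja_jB_{t-j}$ for $t\ge1$, and it equals $(1-a)^{-1}$ for $t\le0$. So \eqref{lip} and induction give
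$$
\|X_t-X_t^*\|_p\le2(1-a)\|X_0\|_pB_t\le Ct^{-\omega},\qquad t\ge1 .
$$
Therefore $M=\max_{1\le t\le m}\|X_t-X_t^*\|$ satisfies $\|M\|_p\le Cm^{1/p-\omega}$. Put $\ell=m^{\omega/2}$ and
$$
\Gamma=(2\ell+1)M+\sum_n\max_{|I|=n}\Psi_I .
$$
Here $n$ runs over the powers of $2$ in $(\ell,m]$, and $I$ over the $m/n$ dyadic subintervals of $(0,m]$ of length $n$. Let $\omega'=\omega^2/2$. By \eqref{Psi}, $\Gamma=\Gamma'+\Gamma''$ with
\begin{align*}
\|\Gamma'\|_p&\le C\ell m^{1/p-\omega}+C\sum_nm^{1/p}n^{-\omega}\le Cm^{1/p-\omega'},\\
\|\Gamma''\|_r&\le C\sum_n(m/n)^{1/r}n^\alpha\le Cm^\alpha .
\end{align*}
Every interval $(k,m]$ is a disjoint union of dyadic intervals of distinct lengths. Those of length at most $\ell$ cover at most $2\ell$ points. Hence, for $1\le k\le m$,
\begin{equation}\label{bmo}
\E\big(|U_m-U_{k'}|\bigm|\cG_k\big)\le\E(\Gamma\mid\cG_k),\qquad k'\in\{k-1,k\}.
\end{equation}

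\smallskip\noindent{\em Step 3: stopping times.} We use the classical argument of Garsia and Stroock, see \cite[Chapter VI]{DM}. Let $\bar U=\max_{k\le m}|U_k|$, and let $s$ and $t$ be the first times at which $|U_k|$ exceeds $x$ and $2x$. On $\{t\le m\}$ we have $x\le|U_m-U_{s-1}|+|U_m-U_t|$. So \eqref{bmo} gives $x\,\P(\bar U>2x)\le2\,\E\,\Gamma\1_{\{\bar U>x\}}$. For any $\eta>0$ it follows that
$$
\P(\bar U>2x)\le2\eta\,\P(\bar U>x)+2x^{-1}\,\E\,\Gamma\1_{\{\Gamma>\eta x\}} .
$$
Integrate this against $d\psi(x)$, where $\psi(x)=\min\{(x/m^{1/p-\omega'})^p,(x/m^\alpha)^r\}$. This function satisfies $\psi(2x)\le2^r\psi(x)$ and $\int_0^yx^{-1}d\psi(x)\le r\psi(y)/y$. Hence
$$
2^{-r}\,\E\psi(\bar U)\le2\eta\,\E\psi(\bar U)+C_\eta\,\E\psi(\Gamma).
$$
Here $\E\psi(\bar U)$ is finite, and $\E\psi(\Gamma)\le C$ by step 2. With $\eta=2^{-r-2}$ we get $\E\psi(|U_m|)\le C$. Splitting $U_m$ according to which term attains the minimum in $\psi(|U_m|)$ gives the required decomposition.
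\end{proof}

\subsection{Proof of theorem \ref{main}(ii)}\label{hide}
By (i) we may assume $\gamma\le1/2-\chi$. The second condition in \eqref{rangeas} reads $(1/2+\gamma)(1/2-\chi)<\gamma$. So we can choose $\alpha$ and $\vartheta$, and then $r>p$, such that
\begin{equation}\label{param}
\frac12-\chi<\alpha<\frac12,\qquad\vartheta>\frac12+\gamma,\qquad\vartheta\alpha+\frac1r<\gamma .
\end{equation}
Note that $\alpha>\gamma\ge1/p$ and $\vartheta<1$. Let $K=K(r,\alpha)$.

\smallskip\noindent{\em Step 1: coupling on blocks.} Apply proposition \ref{split} with an exponent slightly smaller than $\alpha$. By translation, $R_I=R_I'+R_I''$ for every cell. Inserting this in \eqref{defY} gives $Y=Y'+Y''$, where level $0$ is assigned to $Y'$. Lemma \ref{regroup} applies to $Y'$ and provides an array $J'$. The $\L^r$-norms of $J=J'+Y''$ are $(\alpha,r)$-small, so proposition \ref{tree} applies to $J$. Moreover $\sigma_J=\sigma$, because
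$$
S_{m_l}-J((0,m_l])=R_{m_l}+(Y'-J')((0,m_l])
$$
is $o(m_l^{1/2})$ in $\L^2$.

Call $(m_L,m_{L+1}]$ the $L$th {\em epoch}, and cut it into cells of level $\lambda=\lceil\vartheta L\rceil\le L$. We call these cells, and also $\{1\}$, {\em blocks}. On the blocks use the couplings of proposition \ref{tree}, independently as in section \ref{pfshift}. For a block $I$ put $\Delta(I)=\max_{k\in I}|S_{I^k}-\sigma W_{I^k}|$.

By \eqref{SY}, $\Delta(I)$ is at most the sum of four terms. They come from $R'$, from $Y'-J'$, from $R''$ and from the coupling error of $J$. By lemmas \ref{maxima} and \ref{regroup}, the first two are a.s.\ $o(m_L^{1/p})$, uniformly over the blocks of the $L$th epoch. The third has $\L^r$-norm at most $C\sum_{j\le\lambda}(m_\lambda/m_j)^{1/r}m_j^\alpha\le Cm_\lambda^\alpha$, and the fourth has the same bound. Their maximum over the epoch therefore has $\L^r$-norm at most $Cm_L^{\vartheta\alpha+1/r}$. By \eqref{param} and the Borel--Cantelli lemma,
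\begin{equation}\label{blocks}
\max_{I\text{ in epoch }L}\Delta(I)=o(m_L^\gamma)\qquad\text{a.s.}
\end{equation}

\smallskip\noindent{\em Step 2: a shift that cancels the block errors.} Number the blocks $I_1,I_2,\ldots$ from left to right, with right endpoints $n_1,n_2,\ldots$. Put
$$
\cE_i=S_{I_i}-\sigma W_{I_i},\qquad\bar\cE_i=\cE_i\1_{\{|\cE_i|\le n_i^\gamma\}},\qquad\bar\cE_0=0,
$$
and define
$$
Z_t'=Z_t+\frac{\bar\cE_{i-1}}{\sigma|I_i|},\qquad t\in I_i .
$$
Let $W'$ denote the partial sums of $Z'$. For $k\in I_i$ with $i\ge2$,
$$
|S_k-\sigma W_k'|\le\sum_{j<i}|\cE_j-\bar\cE_j|+\Delta(I_{i-1})+\Delta(I_i).
$$
By \eqref{blocks}, a.s.\ $\cE_j=\bar\cE_j$ for all large $j$. Hence $S_k-\sigma W_k'=o(k^\gamma)$ a.s.

\smallskip\noindent{\em Step 3: the shift is eventually invisible.} The chain is causal, so $\bar\cE_{i-1}$ and $(Z'_t)_{t\le n_{i-1}}$ are functions of the $\xi_t$ and $Z_t$ with $t\le n_{i-1}$. The vector $Z_{I_i}$ is independent of these variables. Given the earlier values of $Z'$, the law of $Z'_{I_i}$ is therefore a mixture of shifted standard Gaussian laws. By convexity, its relative entropy with respect to the standard Gaussian law is at most $n_{i-1}^{2\gamma}/(2\sigma^2|I_i|)$.

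Now use the chain rule over the blocks of the $L$th epoch. Given the earlier values of $Z'$, the law of $Z'$ on this epoch has relative entropy at most $Cm_L^{1+2\gamma}/m_\lambda^2\le Cm_L^{1+2\gamma-2\vartheta}$. By Pinsker's inequality it is within total variation distance $Cm_L^{1/2+\gamma-\vartheta}$ of the standard Gaussian law. These bounds are summable in $L$, by \eqref{param}.

Put $\tilde Z_1=Z_1$. On each epoch, use a new independent uniform variable to couple $Z'$ maximally with a standard Gaussian vector $\tilde Z$, conditionally on the earlier values of $Z'$. This vector is independent of the earlier values of $Z'$ and of the earlier uniform variables. So $(\tilde Z_t)$ is iid standard Gaussian. By the Borel--Cantelli lemma, a.s.\ $\tilde Z_t=Z_t'$ for all large $t$. By step 2, $\tilde Z$ is the required coupling.\qed

\subsection{Proof of theorem \ref{main}(iii)}\label{lower}
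Suppose first that $\gamma<1/p$. Take $X_t=\xi_t$ symmetric, with $\P(|\xi_0|>x)=x^{-q}$ for $x\ge1$ and $p<q<1/\gamma$. Then $\max_{k\le n}|\xi_k|>n^{1/q}$ with probability at least $1/2$, whereas $\max_{k\le n}|Z_k|$ is $O(\sqrt{\ln n})$ in probability. Since $|\xi_k-\sigma Z_k|\le2D_n$ for $k\le n$, the rate $o(n^\gamma)$ fails in probability.

In the remaining cases $\chi<1/2$, and we take the Gaussian autoregression of section \ref{examples}. It is $X_t=\sum_ub_u\xi_{t-u}$. Thus $\cov(X_0,X_k)\ge b_k\ge a_k$ for $k\ge1$, and $\sigma^2=\sum_{k\in\Z}\cov(X_0,X_k)>0$. Moreover
$$
\sigma^2m-\E S_m^2=2\sum_{k\ge1}(k\wedge m)\cov(X_0,X_k)\ge cm^{1-\chi},
$$
and so
\begin{equation}\label{gap}
\sigma\sqrt m-\|S_m\|_2\ge c_1m^{1/2-\chi}
\end{equation}
for some $c_1>0$. Hence every coupling has $\|D_m\|_2\ge c_1m^{1/2-\chi}$, which settles the range \eqref{rangeLp}. The same variance obstruction is used in \cite{J2}.

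For the bound in probability, let $n=Nm$. Let $\mathbf S\in\R^N$ be the vector of the sums of $X$ over the $N$ consecutive intervals of length $m$ in $(0,n]$. Let $\mathbf W$ be the corresponding vector for $\sigma Z$. Both are Gaussian. Their covariance matrices have nonnegative entries and row sums at most $\sigma^2m$, hence operator norms at most $\sigma^2m$. By Poincar\'e's inequality, $|\mathbf S|$ and $|\mathbf W|$ have variances at most $\sigma^2m$. Also
$$
\E|\mathbf S|\le\sqrt N\|S_m\|_2,\qquad\E|\mathbf W|\ge\sigma\sqrt{Nm}-\sigma\sqrt m .
$$
By \eqref{gap} and Chebyshev's inequality, for any coupling and with probability at least $1/2$,
$$
2\sqrt N\,D_n\ge|\mathbf W|-|\mathbf S|\ge c_1\sqrt N\,m^{1/2-\chi}-5\sigma\sqrt m .
$$
Take $N=\lceil(10\sigma/c_1)^2m^{2\chi}\rceil$. Then $D_n\ge c_1m^{1/2-\chi}/4\ge cn^{(1-2\chi)/(2+4\chi)}$ with probability at least $1/2$. This settles the range \eqref{rangeas}.\qed

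\bigskip
\begin{center}{\bf APPENDIX}\end{center}

\noindent We prove proposition \ref{sharp}. The example adds to white noise a coboundary that is driven by rare values of Gaussian moving averages. Jirak \cite{J1} uses a construction of this kind for tail probabilities.

\begin{proof}[Proof of proposition \ref{sharp}]
Fix $\chi'\in(\chi,1/2-1/p)$. Let $\xi_t=(\xi_{t,l})_{l\ge0}$ have iid standard Gaussian coordinates. For $l\ge1$ put $m=2^l$ and $\lambda^2=(2/p)\ln m$. Let $w_j$ be proportional to $\max\{0,\min(j,m-j)\}$, with $\sum_jw_j^2=1$. Then $w_j\le Cm^{-1/2}$ and $|w_j-w_{j-1}|\le Cm^{-3/2}$. Define
$$
G_{t,l}=\sum_jw_j\xi_{t-j,l},\qquad U_{t,l}=m^{1/2-\chi'}\exp(\lambda G_{t,l}-p\lambda^2/2),
$$
and $V_t=\xi_{t,0}+\sum_{l\ge1}(U_{t,l}-U_{t-1,l})$. We omit the index $l$ when it is fixed.

We have $\|U_t\|_p=m^{1/2-\chi'}$ and $|U_t-U_{t-1}|\le\lambda(U_t+U_{t-1})|G_t-G_{t-1}|$. Under the probability with density proportional to $U_t^p$, or to $U_{t-1}^p$, the Gaussian variable $G_t-G_{t-1}$ has standard deviation $O(1/m)$ and mean $O(\lambda/m)$. Hence $\|U_t-U_{t-1}\|_p\le C\lambda^2m^{-1/2-\chi'}$, and the series defining $V_t$ converges in $\L^p$.

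The derivative of $U_t-U_{t-1}$ with respect to $\xi_{t-j,l}$ is $\lambda(w_jU_t-w_{j-1}U_{t-1})$. It vanishes unless $1\le j\le m$, and its $\L^p$-norm is at most $C\lambda^3m^{-1-\chi'}$. Poincar\'e's inequality in this coordinate gives
$$
\sum_jj^\chi\delta_j\le C\sum_ll^{3/2}2^{l(\chi-\chi')}<\infty .
$$
So $\sigma$ exists. It is at least $1$, because $(\xi_{t,0})$ is independent of the other terms.

Put $y=m^{3/2-\chi'}$ and $n=lm^{p+1}$, with $l$ large. We have $U_t\ge y$ when $G_t\ge p\lambda$, an event of probability at least $cm^{-p}/\lambda$. The variables $U_t$ and $U_{t-m}$ are iid. So each of the events $\{\pm(U_t-U_{t-m})\ge y/2\}$ has probability at least $cm^{-p}/\lambda$.

Condition on the coordinates with index different from $l$, and let $t$ run over the $lm^p/2$ multiples of $2m$ in $(0,n]$. The increments $S_t-S_{t-m}$ are then independent, and each equals $U_t-U_{t-m}$ plus a constant. Each has modulus at least $y/2$ with probability at least $cm^{-p}/\lambda$. Since $l/\lambda\to\infty$, one of them has modulus at least $y/2$ with probability tending to $1$.

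The corresponding increments of $\sigma W$ have a maximum of order $\sqrt{ml}=o(y)$ in probability. Hence $\P(D_n\ge y/5)\to1$ for every coupling. Finally $n^{1/p}=l^{1/p}m^{1+1/p}=o(y)$, because $\chi'<1/2-1/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLW} I.~Berkes, W.~Liu and W.~B. Wu. Koml\'os--Major--Tusn\'ady approximation under dependence. {\em Ann. Probab.}, 42:794--817, 2014.

\bibitem{Cu} C.~Cuny. A compact LIL for martingales in 2-smooth Banach spaces with applications. {\em Bernoulli}, 21:374--400, 2015.

\bibitem{CDM} C.~Cuny, J.~Dedecker and F.~Merlev\`ede. On the Koml\'os, Major and Tusn\'ady strong approximation for some classes of random iterates. {\em Stochastic Process. Appl.}, 128:1347--1385, 2018.

\bibitem{DF} J.~Dedecker and X.~Fan. Deviation inequalities for separately Lipschitz functionals of iterated random functions. {\em Stochastic Process. Appl.}, 125:60--90, 2015.

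\bibitem{DM} C.~Dellacherie and P.-A. Meyer. {\em Probabilities and Potential B}. North-Holland, Amsterdam, 1982.

\bibitem{DoF} P.~Doukhan and X.~Fan. Deviation inequalities for contractive infinite memory processes. arXiv:2408.11719, 2024.

\bibitem{DW} P.~Doukhan and O.~Wintenberger. Weakly dependent chains with infinite memory. {\em Stochastic Process. Appl.}, 118:1997--2013, 2008. arXiv:0712.3231.

\bibitem{J1} M.~Jirak. Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524, 2026.

\bibitem{J2} M.~Jirak. Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925, 2026.

\bibitem{KW} S.~Karmakar and W.~B. Wu. Optimal Gaussian approximation for multiple time series. {\em Statist. Sinica}, 30:1399--1417, 2020.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I, II. {\em Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975, and 34:33--58, 1976.

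\bibitem{Le} M.~Ledoux. On optimal matching of Gaussian samples. {\em Zap. Nauchn. Sem. POMI}, 457:226--264, 2017.

\bibitem{LL} W.~Liu and Z.~Lin. Strong approximation for a class of stationary processes. {\em Stochastic Process. Appl.}, 119:249--280, 2009.

\bibitem{Pe} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. {\em ESAIM Control Optim. Calc. Var.}, 24:1489--1501, 2018.

\bibitem{Pi} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In {\em Probability and Analysis}, volume 1206 of {\em Lecture Notes in Mathematics}. Springer, Berlin, 1986.

\bibitem{Vi} C.~Villani. {\em Topics in Optimal Transportation}. American Mathematical Society, Providence, 2003.

\bibitem{Wu05} W.~B. Wu. Nonlinear system theory: another look at dependence. {\em Proc. Natl. Acad. Sci. USA}, 102:14150--14154, 2005.

\bibitem{Wu07} W.~B. Wu. Strong invariance principles for dependent random variables. {\em Ann. Probab.}, 35:2294--2320, 2007.

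\bibitem{Wu11} W.~B. Wu. Asymptotic theory for stationary processes. {\em Stat. Interface}, 4:207--226, 2011.

\end{thebibliography}
\end{document}
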